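\documentclass[11pt]{article}

\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{An elementary way to beat the probabilistic lower bound on $q$-perfect hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code over $[q]:=\{1,\dots,q\}$ is a perfect $q$-hash code if any $q$ of its codewords take $q$ different values at some position. Let $R_q$ be the largest asymptotic rate of such codes and put $p=q!/q^q$. Random coding gives $R_q\ge B_q:=-\frac1{q-1}\log_2(1-p)$. Xing and Yuan raised this bound by a term of order $p^3$ for large $q$, and Li and Shi raised it by $p^{2+o(1)}$. Both proofs depend on the asymptotic enumeration of additive triples of bijections.

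In this paper we give a short proof of the theorem of Xing and Yuan that needs no such enumeration. We send the binary simplex code through a noisy channel with $q$ outputs and estimate the coefficients of one explicit polynomial. The argument treats all residues of $q$ modulo $4$ together, and it yields the stronger bound $R_q\ge B_q+\Omega(p^2/q^2)$.
\end{abstract}

\section{Introduction}
For many problems in coding theory, choosing the codewords at random gives a bound that is easy to prove and very hard to improve. Perfect hashing is one of the few problems where the random choice is known not to be optimal. The purpose of this paper is to give an elementary explanation of that fact.

A code $C\subseteq[q]^n$ is a perfect $q$-hash code if any $q$ distinct codewords are pairwise different at some common position. The positions then form a family of hash functions on $C$, one of which is injective on any given $q$-element subset. The same codes describe zero-error list decoding on the $q/(q-1)$ channel \cite{E88}. Write $M(n,q)$ for the largest size of such a code, and set
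\[
R_q=\limsup_{n\to\infty}\frac{\log_2M(n,q)}{n},\qquad p=\frac{q!}{q^q},\qquad B_q=-\frac{\log_2(1-p)}{q-1}.
\]
By Stirling's formula, $p\sim\sqrt{2\pi q}\,e^{-q}$.

The classical upper bound is $R_q\le q!/q^{q-1}$, due to Fredman and Koml\'os \cite{FK}; see \cite{DGR17,GR} for improvements. The classical lower bound is the probabilistic bound $R_q\ge B_q$ \cite{FK,K86}. K\"orner and Marton \cite{KM} beat it for $q=3$ by concatenation, and their bound was recently improved by Yuan and Zhu \cite{YZ}. Xing and Yuan \cite{XY} observed that the inner code of a concatenation need not be a hash code. With MDS inner codes of lengths three and four, and a union of two such codes, they proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{XY}}]\label{thm:XY}
For $q\not\equiv2\pmod4$,
\[
R_q\ge-\frac1{4(q-1)}\log_2\left((1-p)^4-\left(\frac{3q}{\sqrt e}+o(q)\right)p^3\right),
\]
and for $q\equiv2\pmod4$,
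\[
R_q\ge-\frac1{3(q-1)}\log_2\left((1-p)^3-\left(\frac{q}{2\sqrt e}+o(q)\right)p^3\right).
\]
Both bounds exceed $B_q$ when $q$ is sufficiently large.
\end{theorem}

The hard step in their proof is to show that three positions separate $q$ random inner codewords simultaneously more often than three independent positions would. This amounts to counting the solutions of $\pi_1+\pi_2=\pi_3$, and of shifted versions of this equation, in bijections onto an abelian group of order $q$. The counts are supplied by substantial Fourier-analytic theorems of Eberhard, Manners and Mrazovi\'c \cite{EMM} and of Eberhard \cite{Ebe}.

Li and Shi \cite{LS} have since gone further in two directions. First, they proved $R_q>B_q$ for every $q\ge3$, with a gain that is far too small to imply Theorem~\ref{thm:XY}. Second, they proved $R_q\ge B_q+e^{-(2+\eta)q}$ for every fixed $\eta>0$ and all large $q$, which does imply it. The second result uses exponentially long simplex codes over a field whose order divides $q$. It relies on Eberhard's theorem for triples of positions, and on an entropy bound for hypergraph matchings for larger sets of positions.

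Our proof needs none of these counting results. It shares the concatenation bound with \cite{KM,XY}, and the use of a long simplex code, which has many dependent triples of positions, with \cite{LS}. The ingredient that we believe to be new is to keep the code \emph{binary} for every $q$, and to turn its bits into $q$-ary symbols by a noisy channel. (A different way of imposing a binary parity check on a larger alphabet is used in \cite{YZ} to separate three codewords.)

The idea is easiest to see when $4\mid q$. Let a bit select one half of the alphabet, and draw the symbol uniformly from that half. A column of $q$ bits can produce $q$ distinct symbols only if it has weight $q/2$, which is even. If two columns have even weight then so does their sum, and this roughly doubles its chance of producing distinct symbols. For general $q$, we allow at most six symbols to be produced by either bit, and a constant fraction of the advantage survives. The advantage per triple is smaller than the factor of order $q$ in \cite{XY}, but the number of triples more than compensates for this. Besides Theorem~\ref{thm:XY}, we obtain the following bound.

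\begin{theorem}\label{thm:new}
There is an absolute constant $c>0$ such that $R_q\ge B_q+c\,p^2/q^2$ for all sufficiently large $q$.
\end{theorem}

The gain here has order $e^{-2q}/q$, so Theorem~\ref{thm:new} also implies the second result of Li and Shi quoted above.

The rest of the paper runs as follows. Section 2 proves the concatenation bound. Section 3 defines the inner code and bounds its failure probability. Section 4 chooses the channel and proves Theorems~\ref{thm:XY} and~\ref{thm:new}. Section 5, which is not needed for either theorem, shows without computation that $R_q>B_q$ also holds for the small values of $q$ treated in \cite{XY}.

\section{Random inner words and concatenation}
\subsection{Hash code}
Throughout, $q\ge2$. A position \emph{separates} the words $\bc_1,\dots,\bc_q\in[q]^n$ if their $q$ entries at this position are distinct. The words are \emph{separated} if some position separates them.

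In place of an inner code we use a random word of $[q]^n$ with an arbitrary distribution. Its \emph{failure probability} $F$ is the probability that $q$ independent copies of it are not separated. We always have $F>0$, because the copies may coincide.

\subsection{The concatenation bound}
The next lemma is \cite[Lemma 2.3]{XY}, stated for arbitrary distributions. Its proof is the usual deletion argument.

\begin{lemma}\label{lm:concat}
If a random word of $[q]^n$ has failure probability $F$, then
\[
R_q\ge-\frac{\log_2F}{n(q-1)}.
\]
\end{lemma}
\begin{proof}
We may assume $F<1$. Let $N$ be large and $L=\lfloor F^{-N/(q-1)}\rfloor$. Draw $L$ independent words of length $nN$, each consisting of $N$ independent copies of the given random word. The expected number of $q$-element sets of indices whose words are not separated is
\[
\binom LqF^N\le\frac{L^qF^N}{q!}\le\frac L2.
\]
Fix an outcome with at most $L/2$ such sets and delete one index from each. At least $L/2\ge q$ words remain and any $q$ of them are separated, so in particular they are distinct. Thus $M(nN,q)\ge L/2$, and we let $N\to\infty$.
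\end{proof}

A single uniform symbol has $F=1-p$, which recovers $R_q\ge B_q$.

\section{Lower bounds from simplex codes}
Fix a function $f:[q]\to[-1,1]$ with $\sum_xf(x)=0$, to be chosen in Section 4, and define $e_0,\dots,e_q$ by
\[
\prod_{x\in[q]}\bigl(1+f(x)z\bigr)=\sum_{k=0}^qe_kz^k.
\]
Our \emph{channel} turns a bit $s\in\F_2$ into the symbol $x\in[q]$ with probability $\bigl(1+(-1)^sf(x)\bigr)/q$. The conditions on $f$ make this a probability distribution for each $s$. Different uses of the channel are independent.

If the $q$ bits of $\bs\in\F_2^q$ are sent through the channel, the outputs are distinct with probability $p\,(1+g(\bs))$, where
\begin{equation}\label{eq:g}
1+g(\bs)=\frac1{q!}\sum_{\pi}\prod_{j=1}^q\bigl(1+(-1)^{s_j}f(\pi(j))\bigr)
\end{equation}
and $\pi$ runs over the permutations of $[q]$. Every factor lies in $[0,2]$, so $-1\le g\le2^q$.

\begin{lemma}\label{lm:moments}
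Let $\bs,\bt$ be independent and uniform in $\F_2^q$. Then $\E\,g(\bs)=0$, $\E\,|g(\bs)|\le2$, and
\begin{equation}\label{eq:tau}
\tau:=\E\bigl[g(\bs)g(\bt)g(\bs+\bt)\bigr]=\sum_{k=1}^qe_k^3\binom qk^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
For $J\subseteq[q]$ put $\chi_J(\bs)=\prod_{j\in J}(-1)^{s_j}$. A uniform permutation maps $J$ to a uniform subset of size $|J|$. Hence expanding the product in \eqref{eq:g} gives
\[
g=\sum_{J\ne\emptyset}e_{|J|}\binom q{|J|}^{-1}\chi_J.
\]
Each $\chi_J$ in this sum has mean zero, so $\E\,g=0$. Since $g\ge-1$, we have $|g|\le g+2$ and thus $\E\,|g|\le2$. Finally, $\E[\chi_I(\bs)\chi_{I'}(\bt)\chi_J(\bs+\bt)]$ equals $1$ if $I=I'=J$ and $0$ otherwise, which gives \eqref{eq:tau}.
\end{proof}

We now define the inner word. Its positions are the $n=2^r-1$ vectors of $V=\F_2^r\setminus\{\mathbf 0\}$. Choose $\bu\in\F_2^r$ uniformly, form the simplex codeword $(\bu\cdot\bv)_{\bv\in V}$, and send each of its bits through the channel. Put $\lambda=p/(1-p)$, and let $K$ be any positive number with $|g|\le K$.

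\begin{lemma}\label{lm:failure}
If $2nK\lambda\le1$, then the failure probability of this word satisfies
\[
F\le(1-p)^n\left(1-\frac{n(n-1)}6\,\tau\lambda^3+16\,n^3K\lambda^4\right).
\]
\end{lemma}
\begin{proof}
Take $q$ independent copies, and let $U$ be the uniform $q\times r$ binary matrix whose rows are their vectors $\bu$. The column of bits at position $\bv$ is $U\bv$. Given $U$, the positions separate the copies independently, with probabilities $p\,(1+g(U\bv))$. Therefore
\begin{equation}\label{eq:expand}
\frac F{(1-p)^n}=\E\prod_{\bv\in V}\bigl(1-\lambda g(U\bv)\bigr)=\sum_{T\subseteq V}(-\lambda)^{|T|}m_T,
\qquad m_T:=\E\prod_{\bv\in T}g(U\bv).
\end{equation}
The empty set contributes $1$. If $T$ is nonempty and linearly independent, then the vectors $U\bv$ with $\bv\in T$ are independent and uniform, so $m_T=0$. The only dependent sets of size at most three are the $n(n-1)/6$ triples $\{\bv,\bw,\bv+\bw\}$, and each of them has $m_T=\tau$.

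It remains to consider dependent sets $T$ of size $k+1$ with $k\ge3$. Such a set consists of $k$ vectors and one more from their span, so there are at most $\binom nk2^k\le(2n)^k/k!$ of them. A plane has only three nonzero vectors, so $T$ contains three linearly independent vectors. Using $\E\,|g|\le2$ for these three and $|g|\le K$ for the others, we get $|m_T|\le8K^{k-2}$. The total contribution of these sets to \eqref{eq:expand} is thus at most
\[
\sum_{k\ge3}\frac{(2n)^k}{k!}\,8K^{k-2}\lambda^{k+1}
=32n^2\lambda^3\sum_{k\ge3}\frac{(2nK\lambda)^{k-2}}{k!}
\le16\,n^3K\lambda^4,
\]
because $2nK\lambda\le1$ and $\sum_{k\ge3}1/k!<1/4$.
\end{proof}

When $\tau$ is positive, the triples outweigh the error term as long as $nK\lambda$ is a small multiple of $\tau$. Taking $n$ that large gives the following bound.

\begin{cor}\label{cor:rate}
Let $0<\delta\le1$. If $\tau\ge\delta$ and $K\lambda\le\delta/864$, then
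\[
R_q\ge B_q+\frac{\delta^2p^2}{2^{14}\,qK}.
\]
\end{cor}
\begin{proof}
Put $A=\delta/(288K\lambda)\ge3$, and take the largest $n=2^r-1$ with $n\le A$. Then $n\ge3$ and $3n\ge2n+1>A$. Since $n(n-1)/6\ge n^2/9$ and $16nK\lambda\le\delta/18$, Lemma~\ref{lm:failure} applies and gives $F\le(1-p)^n(1-\delta n^2\lambda^3/18)$. By Lemma~\ref{lm:concat} and the inequality $-\log_2(1-y)\ge y$ for $0\le y<1$,
\[
R_q-B_q\ge\frac{\delta n\lambda^3}{18q}\ge\frac{\delta^2\lambda^2}{18\cdot864\,qK}\ge\frac{\delta^2p^2}{2^{14}\,qK}.\qedhere
\]
\end{proof}

\section{A lower bound for big $q$}
It remains to choose $f$ so that $\tau$ is bounded below by a positive constant. The last term of \eqref{eq:tau} is the cube of $e_q=\prod_xf(x)$. It expresses the parity effect described in the introduction, and we arrange for it to dominate.

\begin{lemma}\label{lm:f}
For every sufficiently large $q$, there is a function $f:[q]\to[-1,1]$ with $\sum_xf(x)=0$ and $\tau\ge2^{-19}$.
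\end{lemma}
\begin{proof}
Write $q=3a+4b$ with $a\in\{0,1,2,3\}$ and $b\ge0$. Let the list of values of $f$ consist of
\[
a\text{ copies of }\left(1,-\tfrac12,-\tfrac12\right)\qquad\text{and}\qquad b\text{ copies of }(1,1,-1,-1).
\]
Then $\sum_xf(x)=0$, $e_q=4^{-a}\ge2^{-6}$, and
\[
\sum_{k=0}^qe_kz^k=(1+z)^a(1-z/2)^{2a}\,(1-z^2)^{2b}.
\]
Let $i+2j=k$ with $0\le i\le3a$. Choosing $i$, $j$ and $j$ elements from disjoint sets of sizes $3a$, $2b$ and $2b$ shows that $\binom{2b}j^2\le\binom qk$. Hence
\[
|e_k|\le\sum_{i+2j=k}\binom{3a}i\binom{2b}j\le2^9\binom qk^{1/2},
\]
and \eqref{eq:tau} gives
\[
\tau\ge2^{-18}-2^{27}\sum_{k=1}^{q-1}\binom qk^{-1/2}.
\]
In the last sum, the terms with $k\in\{1,2,q-2,q-1\}$ are at most $q^{-1/2}$, and the others are at most $\binom q3^{-1/2}=O(q^{-3/2})$. So the sum is $O(q^{-1/2})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:XY}]
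Take $f$ from Lemma~\ref{lm:f}, $\delta=2^{-19}$, and the trivial bound $K=2^q$. Since $2<e$, Stirling's formula gives $q2^qp\to0$. So Corollary~\ref{cor:rate} applies for large $q$, and
\begin{equation}\label{eq:gain}
\frac{R_q-B_q}{p^3}\ge\frac{2^{-52}}{q2^qp}\longrightarrow\infty.
\end{equation}
Each right-hand side in Theorem~\ref{thm:XY} has the form
\[
-\frac{\log_2\bigl((1-p)^\ell-\Delta\bigr)}{\ell(q-1)}
=B_q-\frac1{\ell(q-1)}\log_2\left(1-\frac\Delta{(1-p)^\ell}\right)
\]
with $\ell\in\{3,4\}$, where for large $q$ the number $\Delta$ is positive and of order $qp^3$. This expression exceeds $B_q$ by a positive amount of order $p^3$. By \eqref{eq:gain}, it is less than $R_q$ for all large $q$, whatever the $o(q)$ terms are. For the finitely many remaining $q$, the $o(q)$ terms may be chosen so that $\Delta=0$, and the inequality is then $R_q\ge B_q$.
\end{proof}

For Theorem~\ref{thm:new} we only need a better value of $K$. It comes from a standard device of the method of types \cite{CK}.

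\begin{lemma}\label{lm:K}
One has $|g(\bs)|\le q$ for all $\bs\in\F_2^q$.
\end{lemma}
\begin{proof}
By \eqref{eq:g}, $g(\bs)$ depends only on the Hamming weight $w$ of $\bs$. Feed the channel with $q$ independent bits, each equal to $1$ with probability $w/q$. The outputs are independent with a common distribution $(\rho_x)_{x\in[q]}$. By the AM--GM inequality, they are distinct with probability $q!\prod_x\rho_x\le p$. On the other hand, the weight of the input is binomial with integer mean $w$, so $w$ is the most likely of the $q+1$ possible weights. The outputs are therefore distinct with probability at least $p\,(1+g(\bs))/(q+1)$. Thus $g(\bs)\le q$, and we already know that $g(\bs)\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Apply Corollary~\ref{cor:rate} with $f$ from Lemma~\ref{lm:f}, $\delta=2^{-19}$ and $K=q$. This gives the theorem with $c=2^{-52}$.
\end{proof}

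\begin{rmk}
We have made no attempt to optimize the constants. The threshold for $q$ can be read off from the proof of Lemma~\ref{lm:f}, and these crude estimates make it very large.
\end{rmk}

\section{A lower bound for small $q$}
Separately from Theorem~\ref{thm:XY}, Xing and Yuan used computed counts to verify $R_q>B_q$ for $4\le q\le15$ and for odd $q$ up to $25$. These cases are contained in the following result of Li and Shi, who prove an explicit form of it with an inner code of length $2q+1$. For completeness we include a short proof, based on the criterion for parity-check codes in \cite[Corollary 3.3]{XY}. We claim no novelty for it, and it does not recover the numerical bounds tabulated in \cite{XY}.

\begin{prop}[\cite{LS}]
One has $R_q>B_q$ for every $q\ge3$.
\end{prop}
\begin{proof}
Let $m>1$ be an odd divisor of $q$ if there is one. Otherwise $4\mid q$, and we let $m=2$. For odd $n$, take a uniform word of the code $\{\bc\in[q]^n:\ m\mid c_1+\dots+c_n\}$, which has size $q^n/m$. Let $w_n$ be the probability that $n$ independent uniform permutations of $[q]$, reduced to vectors in $\ZZ_m^q$, have sum zero. Then $q$ independent copies of the word are separated by all $n$ positions with probability $(q!)^nw_n/(q^n/m)^q=p^nm^qw_n$. Any $n-1$ entries of the word are independent and uniform, so inclusion-exclusion gives
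\[
F=(1-p)^n-p^n(m^qw_n-1).
\]
By Lemma~\ref{lm:concat}, it suffices to find an odd $n$ with $w_n>m^{-q}$.

First, $w_d>0$ for some odd $d$. If $m$ is odd, add $d=m$ equal permutations. If $m=2$, add $d=3$ permutations whose reductions repeat the patterns $1100$, $1010$ and $0110$. Now consider the random walk on $\ZZ_m^q$ whose step is a sum of $d$ independent uniform permutations. The step is zero with positive probability. By the convergence theorem for irreducible aperiodic finite Markov chains, the walk tends to the uniform distribution on the subgroup generated by its possible steps. Since $m$ divides $q(q+1)/2$, every vector in this subgroup has coordinate sum zero, so the subgroup has at most $m^{q-1}$ elements. Hence $\lim_{j\to\infty}w_{dj}\ge m^{1-q}>m^{-q}$, and we take $n=dj$ with $j$ large and odd.
\end{proof}

\end{document}
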